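\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\beth@}{}
\newcommand{\ethb}{\bar{\eth}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Inferring spin memory from displacement memory: Poincar\'e symmetry leaves one gravitational-wave memory amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tests of spacetime symmetries with gravitational-wave (GW) memory treat the amplitudes of displacement and spin memory as independent. We classify all Poincar\'e-covariant memory laws that are quadratic in the radiation and whose displacement memory is bounded by the radiated energy, assuming no field equations, gauge invariance or locality. For each helicity, one constant multiplies the displacement, spin, center-of-mass and ballistic memory of General Relativity. With parity symmetry, the published Einstein Telescope (ET) forecast then determines the spin memory amplitude to 2\% instead of 22\%. Finally, we show that a direct measurement of spin memory tests boost symmetry: without boosts, the dominant multipole admits exactly one more scale-free term, whose coefficient ET can measure to $0.36$ or better.
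\end{abstract}

\maketitle

\textit{Introduction.}---A burst of GWs leaves a permanent offset in the strain, the displacement memory~\cite{Christodoulou,Thorne}. It also leaves offsets in time integrals of the strain, known as the spin~\cite{PSZ}, center-of-mass (CM)~\cite{NicholsCM} and ballistic~\cite{GN,SGN} memories. The first two effects are associated with the supertranslations of the Bondi-Metzner-Sachs (BMS) group~\cite{SZ} and with the superrotations that extend it~\cite{PSZ}.

Goncharov, Donnay and Harms~\cite{GDH} proposed to use this association as a measurement. They multiply the displacement and spin memory of General Relativity (GR) by factors $A_{\rm d}$ and $A_{\rm s}$. They assign $(A_{\rm d},A_{\rm s})=(0,0)$, $(1,0)$ and $(1,1)$ to the Poincar\'e, standard BMS and extended BMS groups, noting that the last assignment is subtle. For a year of ET data they forecast $1\sigma$ errors of $0.02$ on $A_{\rm d}$ and $0.22$ on $A_{\rm s}$. To our knowledge this is still the tightest quoted error on $A_{\rm s}$. Siddhant, Grant and Nichols~\cite{SGN} find that two Cosmic Explorer detectors need about a year to gather evidence for spin or CM memory, and that the part of the ballistic memory they model is out of reach. Current data give $A_{\rm d}=0.26^{+4.09}_{-4.08}$~\cite{MIF}.

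That symmetry ties successive low-frequency terms together is an idea from scattering theory~\cite{Weinberg,Bern}. The closest result to ours is by Broedel \textit{et al.}~\cite{Broedel}. They fix the subleading soft graviton operators from Poincar\'e and gauge invariance, taking as input Weinberg's leading factor and an ansatz restricted by locality and dimensional analysis. Isen \textit{et al.}~\cite{Isen} relate the first two soft factors by translations. Poincar\'e symmetry also fixes leading celestial operator products~\cite{HPS}, and covariance under an enlarged BMS group fixes the local asymptotic Einstein equations~\cite{FP}. Hertzberg and Sandora~\cite{HS} drop boosts and keep locality. A null test of memory should not presuppose such structure, since a deviation could depend on frequency, polarization or multipole in any way.

In this Letter, we classify covariant memory laws with all of these dependences left free. Both the leading memory pattern and the higher memories come out as results. We then apply the classification to the forecasts of Ref.~\cite{GDH}. All our calculations are analytic, and all detector sensitivities are taken from the literature.

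\textit{Models.}---We set $G=c=1$. Let $\sigma(u,\mathbf n)$ be the shear at null infinity, of spin weight $2$, with strain $h=2\bar\sigma/r$. The radiated energy is $E=(4\pi)^{-1}\int|\dot\sigma|^2du\,d^2n$. The memories are the moments~\cite{GN}
\begin{equation}
M_k=\int u^k\,\dot{\bar\sigma}\,du,\qquad k=0,1,2 .
\end{equation}
Here $M_0$ is the displacement memory and $M_2$ the ballistic memory. The spin and CM memories are the imaginary (magnetic) and real (electric) parts of $\ethb\eth^3M_1$.

A translation acts as $\delta\sigma=f\dot\sigma$, with $f=a^0+\mathbf a\cdot\mathbf n$. A boost acts as $\delta\sigma=K_1\sigma$, where
\begin{equation}\label{eq:K}
K_\Delta=-\nabla^Aw\,\nabla_A+w\,(\Delta+u\partial_u),\qquad w=\mathbf b\cdot\mathbf n .
\end{equation}
Integration by parts gives, respectively,
\begin{equation}\label{eq:kin}
\delta M_k=-kfM_{k-1},\qquad \delta M_k=K_{1-k}M_k .
\end{equation}
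These rules are kinematic and hold in any theory.

We model the memory that is sourced by oscillatory radiation,
\begin{equation}
\sigma=\frac{1}{\sqrt{2\pi}}\int e^{-i\omega u}\hat\sigma(\omega,\mathbf n)\,d\omega .
\end{equation}
Let $\cD$ be the space of such data with $\hat\sigma$ smooth and compactly supported in $\omega\ne0$. The parts $\sigma_\pm$ with $\pm\omega>0$ are the two helicities. A \emph{memory law} assigns to $\sigma\in\cD$ contributions $Q_k[\sigma]$ to the moments $M_k$. We require each multipole of $Q_k$ to be a continuous, complex-valued quadratic form on the real vector space $\cD$. The law may be nonlocal in time and angle and may contain new length scales.

The law of GR is $\eth^{k+2}Q^{\GR}_k=\Pi W_k$, where $\Pi$ keeps the multipoles $\ell\ge2$, and
\begin{align}
W_0&=\int|\dot\sigma|^2du,\nonumber\\
W_1&=\eth\!\int\! u|\dot\sigma|^2du-\!\int\!(\dot\sigma\,\eth\bar\sigma+\dot{\bar\sigma}\,\eth\sigma)\,du+2i\eth\cH .\label{eq:W}
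\end{align}
Here $\cH=\im\int\sigma\dot{\bar\sigma}\,du$ is the helicity flux, which also appears in gyroscopic memory~\cite{SO}. The flux $W_2$ is given in the Supplementary Material. The templates of Refs.~\cite{GDH,Mitman21} accumulate to $Q^{\GR}_0$ and to the magnetic part of $Q^{\GR}_1$.

We consider three conditions.
\begin{itemize}
\item[(B)] $\sup_{\mathbf n}|Q_0|\le CE$ for some constant $C$.
\item[(T)] The law is rotation covariant and $Q_0$ is translation invariant. For $k=1,2$, translations give $\delta Q_k=-kfQ_{k-1}$ in the multipoles $\ell\ge3$.
\item[(L)] Boosts give $\delta Q_k=K_{1-k}Q_k$ in the multipoles $\ell\ge3$.
\end{itemize}
The quadrupole is exempt because the recoil of the source can absorb a mismatch that is linear in the radiated Poincar\'e charges, as it does in GR. Such a term is built from one generator and one charge, each with $\ell\le1$, so it has $\ell\le2$.

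\begin{table*}[t]
\caption{\label{tab}Memory amplitudes allowed by symmetry, and one-year ET errors. The last two rows assume (B), parity symmetry and electric displacement memory. The middle row also assumes no new length scale and mass-quadrupole radiation.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Symmetry imposed & Displacement & Spin & $1\sigma$ error\\ \hline
None~\cite{GDH} & $A_{\rm d}$ & $A_{\rm s}$ & $0.22$ on $A_{\rm s}$\\
Translations and rotations & $A$ & $A+2\kappa/3$ & $\le0.36$ on $\kappa$\\
Poincar\'e (a subgroup of every BMS group) & $A$ & $A$ & $\le0.02$ on $A_{\rm s}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\textit{One amplitude.}---Our main result is the following.

\textbf{Theorem 1.} \textit{A memory law satisfies (B), (T) and (L) if and only if there are complex constants $A_\pm$ such that}
\begin{equation}\label{eq:main}
Q_k=A_+Q_k^{\GR}[\sigma_+]+A_-Q_k^{\GR}[\sigma_-]
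\end{equation}
\textit{for $k=0,1,2$ and all $\ell\ge2$. If also the law is parity symmetric and $Q_0$ is electric ($\eth^2Q_0$ is real), then $Q_k=A\,Q_k^{\GR}$ with one real number $A$.}

The proof is in the Supplementary Material. For the two-parameter model of Ref.~\cite{GDH}, the mechanism is simple. Translate the origin along the polar axis, so that $f=\cos\theta$. For real $\eth^2M_0$, Eq.~\eqref{eq:kin} gives
\begin{equation}\label{eq:shift}
\delta\,\im(\ethb\eth^3M_1)=-\partial_\phi\,\eth^2M_0 .
\end{equation}
The GR fluxes obey the same relation, $\delta\im(\ethb W_1)=-\partial_\phi W_0$. Inserting the rescaled memories into Eq.~\eqref{eq:shift} yields $(A_{\rm s}-A_{\rm d})\,\partial_\phi\Pi W_0=0$. For a circular binary with the polar axis in its orbital plane, $\partial_\phi\Pi W_0\neq0$. Hence $A_{\rm s}=A_{\rm d}$. At $(1,0)$, the spin memory cannot vanish for every choice of origin.

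This short argument leaves open that some other term imitates a change in $A_{\rm s}$. We show below that such a term exists when boosts are dropped. Theorem~1 excludes every such term when they are kept.

Each group considered in Ref.~\cite{GDH} contains the Poincar\'e group, so the theorem applies to all of them. In particular, no covariant law assigns displacement memory without spin memory to the standard BMS group. This agrees with the fact that the spin memory of GR already occurs under the standard boundary conditions~\cite{FN}.

\textit{Ground-based detectors and LISA.}---From here on we take $Q_k=AQ_k^{\GR}$. Let $F$ be the Fisher matrix of $(A_{\rm d},A_{\rm s})$ after marginalization over the binary parameters. Let $\varsigma$ denote a $1\sigma$ error, so that $\varsigma_{\rm d}^2=e^TF^{-1}e$ with $e=(1,0)^T$. On the line $A_{\rm d}=A_{\rm s}=A$ we have $\varsigma_A^{-2}=v^TFv$ with $v=(1,1)^T$. The Cauchy-Schwarz inequality gives $1=(e^Tv)^2\le(e^TF^{-1}e)(v^TFv)$. Therefore, whatever the correlation between the two amplitudes,
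\begin{equation}\label{eq:result}
\varsigma_A\le\varsigma_{\rm d}=0.02 .
\end{equation}
With the same events, noise and templates as Ref.~\cite{GDH}, the spin memory amplitude is thus determined about eleven times more precisely. The same error applies to the quadratic parts of the CM and ballistic memories.

The only law of this form without spin memory has $A=0$. The noise-averaged log Bayes factor against it is $1/(2\varsigma_A^2)$, and it grows linearly with observing time on average. It reaches $5$ in about $1.5$ days of ET data. Excluding the point $(1,0)$ in Ref.~\cite{GDH} takes $150$--$175$ days.

For LISA, Ref.~\cite{GDH} finds an even chance of resolving spin memory from a $10^6M_\odot$ binary within $1.5$~Gpc. It finds a nearly certain detection of displacement memory within $3.5$~Gpc. By Theorem~1, the second observation also fixes the spin memory. Likewise, the present interval $0.26^{+4.09}_{-4.08}$~\cite{MIF} carries over to the higher memories.

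\textit{Constraining spacetime symmetries.}---Equation~\eqref{eq:result} is an inference from Poincar\'e symmetry. A separate fit of $A_{\rm s}$ still has an error of $0.22$, and we now determine what that fit tests. We call a law \emph{scale free} if $\sigma(u)\to\lambda\sigma(u/\lambda)$ multiplies $Q_k$ by $\lambda^{k+1}$, as in GR.

\textbf{Theorem 2.} \textit{Let $Q_0$ and $Q_1$ satisfy (B) and (T), with no assumption about boosts. Then, for some weight $\alpha(\omega)$,}
\begin{equation}\label{eq:alpha}
\eth^2Q_0=\Pi\int\alpha(\omega)\,\omega^2|\hat\sigma|^2d\omega .
\end{equation}
\textit{If also the law is scale free and parity symmetric and $Q_0$ is electric, then $\alpha$ is a real constant $A$. In that case the $\ell=3$ spin memory is that of the flux}
\begin{equation}\label{eq:kappa}
A\,W_1+2i\kappa\,\eth\cH
\end{equation}
\textit{for some real $\kappa$. Every $(A,\kappa)$ occurs.}

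Translations and rotations therefore already force the angular pattern of displacement memory. They leave free only the weight of graviton helicity in the dominant spin memory multipole. The parameter $\kappa$ is a graviton analog of an anomalous gravitomagnetic moment~\cite{KO}, and Theorem~1 shows that $\kappa\ne0$ violates boost symmetry.

For mass-quadrupole radiation, the helicity term supplies exactly $2/3$ of the $\ell=3$ spin memory at each instant. The same fraction is known for the total radiated angular momentum~\cite{Maggiore}. In the quadrupole approximation, the fit of Ref.~\cite{GDH} thus returns
\begin{equation}\label{eq:23}
A_{\rm s}-A_{\rm d}=\tfrac23\kappa,\qquad \varsigma_\kappa\le\tfrac32(0.22+0.02)=0.36 .
\end{equation}
Table~\ref{tab} summarizes these results.

Radiation in additional fields, which the templates omit, can also separate the fitted amplitudes. Even then they are related. Take a rigidly rotating quadrupole source that also emits a massless scalar with an arbitrary angular pattern. Let $\epsilon$ be the ratio of scalar to tensor luminosity, and let both fields source memory as in Einstein's equations. The effective amplitudes of the $(2,0)$ and $(3,0)$ memory modes then obey
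\begin{equation}\label{eq:sum}
A_{\rm s}-1=\tfrac{20}{9}(A_{\rm d}-1)+\tfrac{14}{9}\epsilon .
\end{equation}
For dipole emission this gives $A_{\rm s}=1$, in agreement with the Brans-Dicke result~\cite{TNY}.

\textit{Conclusion.}---We classified the Poincar\'e-covariant quadratic memory laws through ballistic order. With parity symmetry and electric displacement memory they form a one-parameter family. The parameter can be read from the loudest effect, which reduces the ET error on the spin memory amplitude from 22\% to 2\%. Comparing the two amplitudes does not select between the standard and extended BMS groups. It tests boost symmetry and the presence of other radiation. We suggest that future searches fit a common amplitude $A$ and report $\kappa$ as a separate null test.

\onecolumngrid
\begin{center}\textbf{SUPPLEMENTARY MATERIAL}\end{center}
\twocolumngrid

\section{The memory law of General Relativity}\label{sec:gr}

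This section proves the ``if'' part of Theorem~1. The fluxes are known~\cite{FPR}, and we check that they are covariant in the form we need.

On spin weight $s$ we use
\begin{equation}
\eth=-2^{-1/2}(\partial_\theta+i\csc\theta\,\partial_\phi-s\cot\theta),
\end{equation}
so that $[\ethb,\eth]=s$. The parameters obey $\eth^2f=\eth^2w=0$ and $\eth\ethb w=-w$. Using $\nabla^Aw\nabla_A=(\eth w)\ethb+(\ethb w)\eth$, we find
\[
\eth K_\Delta=K_{\Delta+1}\eth+(\eth w)(\Delta+s+u\partial_u),
\]
and by iteration
\begin{equation}\label{eq:comm}
\eth^jK_\Delta=K_{\Delta+j}\eth^j+j(\eth w)(\Delta+s+j-1+u\partial_u)\eth^{j-1}.
\end{equation}
The dimension $\Delta$ is additive in products. It rises by $1$ under $\partial_u$ and falls by $m+1$ under $\int u^mdu$.

The asymptotic Bianchi identities are
\[
\dot\Psi_{2-j}=\eth\Psi_{3-j}+(j+1)\sigma\Psi_{4-j},\qquad j=0,1,2.
\]
The radiative part of $\Psi_{4-j}$ is $-X_j$, where $X_j=\eth^j\partial_u^{2-j}\bar\sigma$. Apply $(-1)^j\frac{k!}{(k-j)!}u^{k-j}\eth^{k-j}$, sum over $j\le k$, and integrate over $u$. The linear terms telescope to $\eth^{k+2}M_k$ plus boundary terms. The part of $\eth^{k+2}M_k$ that is quadratic in the radiation is
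\begin{gather}
W_k=\sum_{j=0}^kc^k_j\,\eth^{k-j}T^k_j,\qquad T^k_j=\int u^{k-j}\sigma X_j\,du,\nonumber\\
c^k_j=(-1)^{j+1}\frac{(j+1)\,k!}{(k-j)!}.
\end{gather}
For $k=0,1$, integration by parts gives Eq.~\eqref{eq:W}. The coefficients satisfy
\begin{align}
(k-j)\,c^k_j&=k\,c^{k-1}_j,\label{eq:c1}\\
(j+1)\,c^k_{j+1}&=-(j+2)(k-j)\,c^k_j.\label{eq:c2}
\end{align}

Under a translation, $\delta X_j=f\dot X_j+j(\eth f)X_{j-1}$. Hence
\[
\delta T^k_j=-(k-j)fT^{k-1}_j+j(\eth f)T^{k-1}_{j-1}.
\]
Equations~\eqref{eq:c1} and \eqref{eq:c2} then give
\begin{equation}\label{eq:WT}
\delta W_k=-k\,[f\eth+(k+2)(\eth f)]\,W_{k-1}.
\end{equation}

Under a boost, Eq.~\eqref{eq:comm} gives $\delta X_j=K_3X_j+j(\eth w)uX_{j-1}$. Hence $\delta T^k_j=K_{3-k+j}T^k_j+j(\eth w)T^k_{j-1}$. Since $T^k_j$ has spin weight $j$, a second use of Eq.~\eqref{eq:comm} yields
\begin{multline*}
(\delta-K_3)\,\eth^{k-j}T^k_j=(\eth w)\big[j\,\eth^{k-j}T^k_{j-1}\\
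+(k-j)(j+2)\,\eth^{k-j-1}T^k_j\big].
\end{multline*}
These terms cancel in the sum by Eq.~\eqref{eq:c2}, so $\delta W_k=K_3W_k$.

On a field $Q$ of spin weight $-2$ we have
\begin{align*}
\eth^{k+2}(fQ)&=[f\eth+(k+2)(\eth f)]\,\eth^{k+1}Q,\\
\eth^{k+2}K_{1-k}Q&=K_3\,\eth^{k+2}Q .
\end{align*}
For $k\le2$, the operator $\eth^{k+2}$ is invertible on $\ell\ge2$. The generators change $\ell$ by at most one, so the multipoles removed by $\Pi$ affect only $\ell\le2$. Thus $Q^{\GR}_k$ obeys (T) and (L).

A narrow beam of energy $E$ along the polar axis produces
\begin{equation}\label{eq:beam}
Q^{\GR}_0=E\,(1+\cos\theta),
\end{equation}
in agreement with Ref.~\cite{Thorne}. Superposing beams gives (B) with $C=2$. The splitting $\sigma=\sigma_++\sigma_-$ commutes with the generators, so every law of the form \eqref{eq:main} obeys all three conditions.

\section{Classification of covariant laws}\label{sec:proof}

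We now prove the ``only if'' part. By the kernel theorem, each multipole of $Q_k$ is a sum of three forms with distributional kernels, of types $\hat\sigma\bar{\hat\sigma}$, $\hat\sigma\hat\sigma$ and $\bar{\hat\sigma}\bar{\hat\sigma}$. They transform differently under $\sigma\to e^{i\gamma}\sigma$, which commutes with the generators and preserves $E$. Each type therefore obeys the conditions separately.

\subsection{Translation-invariant forms}\label{sec:A}

Label the argument of $\hat\sigma$ by the null vector $p^\mu=\omega(1,\mathbf n')$. A translation multiplies $\hat\sigma$ by $-i\omega f(\mathbf n')$, which is linear in $p$. An invariant kernel for $\hat\sigma(p)\bar{\hat\sigma}(p')$ is thus annihilated by every component of $p-p'$.

Near any point of the diagonal $p=p'$, three of these components are coordinates transverse to it. The kernel is therefore a delta function on the diagonal, with no transverse derivatives. The same holds for the other two types, with $p'\to-p'$. An invariant form is consequently a linear functional of the densities
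\begin{equation}
I=|\hat\sigma(\omega,\mathbf n')|^2,\quad P=\hat\sigma(\omega,\mathbf n')\hat\sigma(-\omega,\mathbf n'),\quad \bar P,
\end{equation}
of spin weights $0$, $4$ and $-4$.

If a multipole of order $\ell$ is translation invariant and rotation covariant, Schur's lemma reduces it to
\begin{equation}\label{eq:form}
\int d\omega\,\big[x_\ell I_{\ell m}+y_\ell P_{\ell m}+z_\ell(\bar P)_{\ell m}\big].
\end{equation}
The coefficients are uniquely determined distributions on $\omega\ne0$, with $y_\ell$ and $z_\ell$ even. The last two terms exist only for $\ell\ge4$.

\subsection{Translations fix the displacement pattern}\label{sec:B}

By (T), every multipole of $Q_0$ has the form \eqref{eq:form}. Let $\cK(p;\mathbf n)$ be the pattern produced by a unit density $I$ at $p$. Fix $\ell\ge3$, and let $G(p,p')$ be the $\hat\sigma\bar{\hat\sigma}$ kernel of $(Q_1)_{\ell m}$. With $n^\mu=(1,\mathbf n)$, condition (T) for $k=1$ reads
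\begin{equation}
i(p-p')^\mu\,G=\delta(p,p')\,(n^\mu\cK)_{\ell m},
\end{equation}
where $\delta(p,p')$ is the delta function on the cone.

Contract this with $(p+p')_\mu$. The left side vanishes because $p$ and $p'$ are null. Since $\omega\ne0$, we obtain
\begin{equation}\label{eq:key}
\big[(1-\mathbf n'\cdot\mathbf n)\,\cK\big]_{\ell m}=0\qquad(\ell\ge3).
\end{equation}
The patterns of $P$ and $\bar P$ obey the same equation, by the substitution $p'\to-p'$. By Eq.~\eqref{eq:form} the left side is smooth in $\mathbf n'$, so we may put $\mathbf n'$ on the polar axis.

Next we show that these patterns, smeared in $\omega$, are bounded functions of $\mathbf n$. Take $\hat\sigma=g(\omega)\chi(\mathbf n')$, where $\chi$ has unit $L^2$ norm, is real in a smooth local dyad, and concentrates at the pole. Each multipole of $Q_0$ converges to that of the pattern smeared with $|g|^2$, or with $g(\omega)g(-\omega)$ or its conjugate. By (B), $Q_0$ stays uniformly bounded, so its weak limit is a bounded function. By polarization, such products span all the test functions required.

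The patterns of $P$ and $\bar P$ have azimuthal number $|m|=4$, and hence no $\ell=2$ part. Equation~\eqref{eq:key} gives $(1-\cos\theta)\cK=0$ for them. Being bounded, they vanish.

The pattern of $I$ has $m=0$, so Eq.~\eqref{eq:key} gives $(1-\cos\theta)\cK\propto\sin^2\theta$. Being bounded, it is $\cK\propto1+\cos\theta$, with a coefficient that depends on $\omega$. Comparison with Eq.~\eqref{eq:beam} proves Eq.~\eqref{eq:alpha}. Boosts have not been used so far.

\subsection{Boosts fix the frequency dependence}

In Fourier space, $1+u\partial_u$ becomes $-\omega\partial_\omega$. Thus $\hat\sigma$, and with it $I$, $P$ and $\bar P$, transform by Eq.~\eqref{eq:K} with $\Delta+u\partial_u$ replaced by $-\omega\partial_\omega$. Integrating by parts,
\begin{equation}
(\delta-K_3)\int\alpha\,\omega^2I\,d\omega=w\int\alpha'\omega^3I\,d\omega .
\end{equation}
By (L), the multipoles $\ell\ge3$ of the right side vanish for all $I$. So $\alpha'=0$, and $\alpha=A_\pm$ for $\pm\omega>0$. This is Eq.~\eqref{eq:main} for $k=0$.

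\subsection{Boosts fix the higher memories}

Let $D_k$ be $Q_k$ minus the right side of Eq.~\eqref{eq:main}. By Section~\ref{sec:gr}, the $D_k$ obey (T) and (L). Let $k$ be $1$ or $2$, and suppose $D_{k-1}=0$. Then the multipoles $\ell\ge3$ of $D_k$ are translation invariant and have the form \eqref{eq:form}.

Regard $D_k$ as a linear map on the symmetric square of $\cD$. It commutes with the rotation generators $\mathbf J$. It commutes with the boost generators $\mathbf K$ in the output multipoles $\ell\ge3$. Now $\mathbf J$ preserves $\ell$, and $\mathbf K$ changes it by at most one. Hence $D_k$ commutes with the Casimir operator $\mathbf J\cdot\mathbf K$ for $\ell\ge3$, and with $\mathbf K^2-\mathbf J^2$ for $\ell\ge4$.

On fields of dimension $\Delta$ and spin weight $s$, these Casimirs equal~\cite{GMS}
\begin{equation}
s(\Delta-1)\quad\text{and}\quad(\Delta-1)^2+s^2-1,
\end{equation}
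up to fixed normalizations. The output has $(\Delta,s)=(1-k,-2)$. On the input densities, $\Delta-1=-1-\omega\partial_\omega$, which acts on the coefficients in Eq.~\eqref{eq:form} as $\Lambda=\omega\partial_\omega$. A coefficient $\xi$ that multiplies a density of spin weight $s$ therefore obeys
\begin{align}
s\,\Lambda\xi&=2k\,\xi &&(\ell\ge3),\label{eq:cas1}\\
(\Lambda^2+s^2)\,\xi&=(k^2+4)\,\xi &&(\ell\ge4).\label{eq:cas2}
\end{align}

For $s=0$, Eq.~\eqref{eq:cas1} gives $x_\ell=0$. For $s=\pm4$ we have $\ell\ge4$, so both equations apply. The first gives $\Lambda\xi=\pm k\xi/2$, and the second then gives $(16-k^2)\xi=0$. Hence $y_\ell=z_\ell=0$, and $D_k$ is a pure quadrupole.

The $\ell=3$ part of (L) now says that $K_{1-k}D_k$ has no octupole. A boost along the axis acts as $\sin\theta\,\partial_\theta+\Delta\cos\theta$. It maps ${}_{-2}Y_{2m}$ to a function whose ${}_{-2}Y_{3m}$ coefficient is a nonzero multiple of $\Delta+2=3-k$. Therefore $D_k=0$. Induction on $k$ proves Eq.~\eqref{eq:main}.

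If $Q_0$ is electric, both $A_\pm$ are real. A reflection $R$ acts as $\sigma(u,\mathbf n)\to\bar\sigma(u,R\mathbf n)$ and $Q_k(\mathbf n)\to\bar Q_k(R\mathbf n)$. It exchanges the helicities, so parity symmetry gives $A_-=\bar A_+$. Finally, $Q^{\GR}_k[\sigma]=Q^{\GR}_k[\sigma_+]+Q^{\GR}_k[\sigma_-]$, because $\hat\sigma_\pm$ have disjoint supports. This completes the proof of Theorem~1.

\section{Laws without boost symmetry}\label{sec:noboost}

\subsection{Proof of Theorem 2}

Equation~\eqref{eq:alpha} was proved in Section~\ref{sec:B}. The rescaling acts as $\hat\sigma(\omega)\to\lambda^2\hat\sigma(\lambda\omega)$. For a scale-free law, the coefficient of $I$ in a translation-invariant multipole of order $k$ is thus homogeneous of degree $2-k$. So $\alpha$ is constant on each half-line. Parity and the electric condition make it a single real number $A$, as above.

The $\ell=3$ part of $D_1=Q_1-AQ_1^{\GR}$ is translation invariant. By Eq.~\eqref{eq:form} it involves only $I$, so in this multipole
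\[
\eth^3D_1=\eth\int x(\omega)\,I\,d\omega .
\]
Scaling gives $x=\beta_\pm|\omega|$ for $\pm\omega>0$, and parity gives $\beta_-=\bar\beta_+$. The magnetic part comes from $\im x=\omega\im\beta_+$. Since $\cH=\int\omega I\,d\omega$, this is Eq.~\eqref{eq:kappa} with $2\kappa=\im\beta_+$.

Conversely, $\cH$ is translation invariant and rotation covariant, and it has the required scaling and parity. Every $\kappa$ is therefore allowed.

\subsection{The helicity fraction}

For mass-quadrupole radiation, $\sigma(u,\cdot)$ lies in the real five-dimensional representation of the rotation group. The magnetic $\ell=3$ parts of the total flux density and of its helicity term are both covariant bilinear forms in $\sigma$ and $\dot\sigma$. The representation $\ell=3$ occurs once in $2\otimes2$, so the two forms are proportional. One example fixes their ratio.

Write $\mu=\cos\theta$ and $\psi=2(\Omega u-\phi)$, and take the radiation of a circular orbit,
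\begin{equation}
\sigma=(1-\mu)^2e^{-i\psi}+(1+\mu)^2e^{i\psi}.
\end{equation}
Per unit time, the averaged fluxes are
\begin{align}
\dot W_0&=8\Omega^2(1+6\mu^2+\mu^4),\label{eq:W0c}\\
\dot\cH&=-16\Omega\,\mu(1+\mu^2).
\end{align}
Using $\partial_\phi=-\Omega^{-1}\partial_u$, the last two terms of Eq.~\eqref{eq:W} become
\begin{align*}
-\langle\dot\sigma\eth\bar\sigma+\dot{\bar\sigma}\eth\sigma\rangle&=-\frac{\sqrt2\,i}{\sin\theta}\Big(\frac{\dot W_0}{\Omega}+2\mu\dot\cH\Big)\\
&=-8\sqrt2\,i\,\Omega\sin\theta\,(1+3\mu^2),\\
2i\eth\dot\cH&=-16\sqrt2\,i\,\Omega\sin\theta\,(1+3\mu^2).
\end{align*}
The first term of Eq.~\eqref{eq:W} is electric. The total magnetic flux is therefore
\begin{equation}\label{eq:W1c}
\im\dot W_1=-24\sqrt2\,\Omega\sin\theta\,(1+3\mu^2),
\end{equation}
which has a nonzero $\ell=3$ part. The helicity fraction is $16/24=2/3$. This proves the first relation in Eq.~\eqref{eq:23}. The second follows because the standard deviation of a difference is at most the sum of the standard deviations.

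\section{Scalar radiation}

Normalize a massless scalar so that it adds $\int\dot\Phi^2du$ to $W_0$. Its stress tensor then adds $\eth\int u\dot\Phi^2du-2\int\dot\Phi\,\eth\Phi\,du$ to $W_1$, consistently with Eq.~\eqref{eq:WT}. For $\Phi=\Phi(\theta,\phi-\Omega u)$, the averaged magnetic flux is $-\sqrt2\langle\dot\Phi^2\rangle/(\Omega\sin\theta)$.

The $(2,0)$ displacement memory is obtained by integrating $\dot W_0$ over $\mu$ against the Legendre polynomial $P_2$. The $(3,0)$ spin memory is obtained by integrating $\im\dot W_1$ against $-\Omega\sin\theta\,P_3'/\sqrt2$. Divide both integrals by $\int\dot W_0\,d\mu$ for the tensor radiation. Equations~\eqref{eq:W0c} and \eqref{eq:W1c} then give $2/7$ and $9/14$ for the tensor part.

The scalar gives $\epsilon\overline{P_2}$ and $\epsilon\overline{P_3'}$, where the bar is an average weighted by the scalar energy flux. Since $P_3'=1+5P_2$,
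\begin{equation}
A_{\rm d}-1=\tfrac72\epsilon\overline{P_2},\qquad A_{\rm s}-1=\tfrac{14}9\epsilon\,(1+5\overline{P_2}).
\end{equation}
Eliminating $\overline{P_2}$ gives Eq.~\eqref{eq:sum}. A dipole has $\overline{P_2}=-1/5$.

\section{Scope of the assumptions}

The theorems concern the memory that gravitational radiation sources at quadratic order. They do not cover ordinary (charge) contributions, tails, or cubic terms. If one also demands that the $\ell=2$ mismatch cancel against the recoil of the source, Weinberg's argument~\cite{Weinberg} ties $A$ to the coefficient of the ordinary memory. We do not impose this, and leave $A$ to the data.

The theorems fix the moments $M_k$, whereas interferometers observe a finite band. As in Refs.~\cite{GDH,MIF}, we identify the amplitude of the flux template with the amplitude of the corresponding moment. Within the two-parameter template family, $A_{\rm s}=A_{\rm d}$ needs no such identification, because it follows from Eq.~\eqref{eq:shift}.

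Our numerical values inherit the population model and Fisher approximation of Ref.~\cite{GDH}, including the rounding of $0.02$. Those templates do not rescale the CM and ballistic fluxes, whose signals are weak~\cite{SGN}, and we neglect them in Eq.~\eqref{eq:result}. Equation~\eqref{eq:23} neglects higher radiative multipoles. Equation~\eqref{eq:sum} assumes rigid rotation, so it applies to the adiabatic inspiral and not to the merger.

\end{document}
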